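\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\Wr}{\underline{W}}

\begin{document}

\title{A Volume Argument for the Limits of Support Recovery with Multiple Measurement Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
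This paper gives a short proof of the theorem of Jin and Rao on the number of noisy measurements needed to recover the common support of several sparse vectors. Their log-determinant threshold is read as a ratio of volumes. For sufficiency, we select the normalized columns of the measurement matrix that span the smallest volume together with the measurements. The analysis uses the law of large numbers, the base-times-height formula, and one moment of a beta distribution. The unknown signal values are never estimated or quantized. For necessity, the same determinant is the Jacobian in a sphere packing bound, which applies to every measurement matrix of bounded average power. The proofs also show that sufficiency holds for non-Gaussian noise of unknown covariance, and that in the Gaussian model the error probability tends to one beyond the threshold.
\end{abstract}

\section{Introduction}
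Let $X\in\mathbb{R}^{m\times l}$ have $k$ nonzero rows, and let it be observed through $Y=AX+Z$, where $A\in\mathbb{R}^{n\times m}$ is known and $Z\in\mathbb{R}^{n\times l}$ is noise. Support recovery is the task of locating these rows. One speaks of a single measurement vector (SMV) if $l=1$ and of multiple measurement vectors (MMV) otherwise. The task arises in sensor arrays, multivariate regression, and random access communication, and the basic question is how small $n$ can be.

\subsection{Background on the SMV Problem}
Wainwright \cite{Wainwright} and Fletcher, Rangan, and Goyal \cite{FRG} bounded the number of measurements required when computation is unrestricted. For fixed $k$, Jin, Kim, and Rao \cite{JKR} found the exact constant in front of $\log m$ by comparing the problem with a Gaussian multiple access channel. Aksoylar, Atia, and Saligrama \cite{AAS} and Scarlett and Cevher \cite{SC} later treated general observation models. The latter authors rederived the threshold of \cite{JKR} and added a strong converse.

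\subsection{Background on the MMV Problem}
Obozinski, Wainwright, and Jordan \cite{OWJ} analyzed support recovery by the multivariate group Lasso. Tang and Nehorai \cite{TN}, Khanna and Murthy \cite{KM}, and Ramesh, Murthy, and Tyagi \cite{RMT} studied models with random nonzero values. For a fixed but unknown matrix $W$ of nonzero values, Jin and Rao \cite{JR} proved that the threshold is $n=(\log m)/c(W)$. Here $c(W)$ is the symmetric capacity of a multiple access channel with $k$ senders, $l$ receive antennas, and gains $W$.

\subsection{Focus and Contributions of This Paper}
We reprove both directions of the theorem in \cite{JR}. Most of the effort in the original goes into sufficiency, where the decoder searches a net of possible values of $W$ and a Chernoff bound is optimized uniformly over that net. We replace this search by one Gram determinant per candidate support. The threshold then comes out as a Schur complement, and the wrong columns are handled one at a time by a single scalar estimate. For necessity, one change of variables replaces the chain of entropy inequalities.

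The tools have precedents in channel coding. In particular, our recovery rule is a variant of the single-user decoder of Lomnitz and Feder \cite{LF}. The contribution is the short, self-contained route from these tools to the MMV theorem.

\subsection{Organization of the Paper}
Section \ref{sec:model} sets up the model, and Section \ref{sec:volume} introduces the recovery rule. Section \ref{sec:main} states the theorems, whose proofs are in Appendices \ref{app:1} and \ref{app:2}. Section \ref{sec:relation} compares proofs and credits the ideas we use. Section \ref{sec:conclusion} concludes.

\subsection{Notations}
We write $[k]=\{1,\dots,k\}$ and use natural logarithms. The $j$th column of $A$ is $\Av_j$, the $i$th row of $W$ is $\Wr_i$, and $\Wr_{\Tc}$ consists of the rows with indices in $\Tc$. The Euclidean and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$, and $\mathbf{1}$ is the all-ones vector. We write $B\preceq D$ if $D-B$ is positive semidefinite.

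\section{Problem Formulation}
\label{sec:model}
Fix $k$, $l$, positive numbers $\sigma_a,\sigma_z$, and a matrix $W\in\mathbb{R}^{k\times l}$ with no zero row. Individual entries of $W$ may vanish, and its rank is arbitrary. Let $\Sv=(S_1,\dots,S_k)$ be uniform over the $k$-tuples of distinct elements of $[m]$. Row $S_i$ of $X$ equals $\Wr_i$ and the other rows are zero, so that
\begin{equation}
Y=\sum_{i=1}^k \Av_{S_i}\Wr_i+Z .
\end{equation}
The entries of $Z$ are i.i.d.\ $\mathcal{N}(0,\sigma_z^2)$, and $A$, $\Sv$, $Z$ are independent. We call $A$ \emph{Gaussian} if its entries are i.i.d.\ $\mathcal{N}(0,\sigma_a^2)$. This is the model of \cite{JR}.

A support recovery map $d$ is a measurable function of $(A,Y)$ whose value is a subset of $[m]$. It may depend on $k$, but not on $W$. Its error probability is
\[
P_e\triangleq\P\{d(A,Y)\neq\{S_1,\dots,S_k\}\}.
\]
We let $m\to\infty$ with $n=n_m$, and usually omit the index $m$.

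\section{Interpretation of Support Recovery via Volumes}
\label{sec:volume}

\subsection{Brief Review on Gram Determinants}
The parallelepiped spanned by the columns of a matrix $M$ has volume $\vol M\triangleq\sqrt{\det(M^\intercal M)}$. For square $R$ we have $\vol(MR)=|\det R|\vol M$, so the order of the columns is immaterial. Appending a column $\uv$ gives the base-times-height formula
\begin{equation}
\vol[M,\uv]=\vol M\cdot\dist(\uv,\spn M).
\label{eq:height}
\end{equation}
Indeed, subtracting from $\uv$ its projection onto $\spn M$ preserves the volume and makes the Gram matrix block diagonal.

\subsection{The Minimum-Volume Rule}
Let $\uv_j\triangleq\Av_j/\|\Av_j\|_2$. For $\Uc\subseteq[m]$, define
\begin{equation}
v(\Uc)\triangleq\vol\big[(\uv_j)_{j\in\Uc},\ Y/\sqrt{n}\,\big].
\label{eq:v}
\end{equation}
The \emph{minimum-volume rule} outputs a set $\Uc$ of size $k$ that minimizes $v(\Uc)$, with ties broken in any fixed way.

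The intuition is as follows. Up to noise, the columns of $Y$ lie in the span of the true columns of $A$, so the true support gives a flat parallelepiped. Deleting $t$ true columns multiplies its volume by about $e^{tc(W)}$ or more. Inserting a wrong column multiplies the volume by a random height, and the smallest of $m$ such heights is about $m^{-1/n}$. Hence $t$ insertions cannot make up for $t$ deletions if $(\log m)/n<c(W)$. Appendix \ref{app:1} makes this precise.

\section{Main Results and Their Interpretations}
\label{sec:main}

\subsection{Main Results}
For $\Tc\subseteq[k]$, let
\begin{equation}
\Sigma_{\Tc}\triangleq I+\frac{\sigma_a^2}{\sigma_z^2}\Wr_{\Tc}^\intercal\Wr_{\Tc},
\qquad
c(W)\triangleq\min_{\emptyset\neq\Tc\subseteq[k]}\frac{\log\det\Sigma_{\Tc}}{2|\Tc|},
\end{equation}
where $\Sigma_\emptyset=I$.

\begin{theorem}
\label{th:1}
Let $A$ be Gaussian. If
\begin{equation}
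\limsup_{m\to\infty}\frac{\log m}{n_m}<c(W),
\end{equation}
then the minimum-volume rule satisfies $\lim_{m\to\infty}P_e=0$.
\end{theorem}

\begin{theorem}
\label{th:2}
Let $A$ be random or deterministic, with $\E\|A\|_F^2\leq nm\sigma_a^2$. Let $\epsilon>0$, and let $m\to\infty$ through any infinite set of integers on which
\begin{equation}
\frac{\log m}{n_m}\geq c(W)+2\epsilon .
\label{eq:above}
\end{equation}
Along this set, every sequence of support recovery maps, even one that is given $W$, satisfies
\begin{equation}
\liminf P_e\geq\frac{\epsilon}{l+\epsilon}>0 .
\label{eq:weak}
\end{equation}
If $A$ is Gaussian, then $P_e\to1$ along this set.
\end{theorem}

In both proofs we take $\sigma_a=\sigma_z=1$. This amounts to replacing $(A,W,Z,Y)$ by $(A/\sigma_a,\ \sigma_aW/\sigma_z,\ Z/\sigma_z,\ Y/\sigma_z)$, which changes neither $\Sigma_{\Tc}$ nor the output of the minimum-volume rule.

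\subsection{Interpretations of the Main Results}

\subsubsection{The Form of the Necessary Condition}
Theorem \ref{th:1} gives \cite[Theorem 1]{JR}. Theorem \ref{th:2} gives both of the implications
\begin{align}
\limsup_{m\to\infty}\frac{\log m}{n_m}>c(W)&\ \Longrightarrow\ \limsup_{m\to\infty}P_e>0,\label{eq:sup}\\
\liminf_{m\to\infty}\frac{\log m}{n_m}>c(W)&\ \Longrightarrow\ \liminf_{m\to\infty}P_e>0.\label{eq:inf}
\end{align}
The statement proved in \cite[Appendix B]{JR} is (\ref{eq:sup}), for arbitrary matrices obeying the power constraint. The printed statement of \cite[Theorem 2]{JR} pairs the hypothesis of (\ref{eq:sup}) with the conclusion of (\ref{eq:inf}). It follows from (\ref{eq:inf}) whenever $(\log m)/n_m$ has a limit. For oscillating sequences it must be read along a subsequence, as in Theorem \ref{th:2}, since it is false otherwise. To see this, take $n_m=1$ for odd $m$ and $n_m=m$ for even $m$. The upper limit of $(\log m)/n_m$ is infinite, yet $P_e\to0$ along even $m$ by Theorem \ref{th:1}.

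\subsubsection{The Role of the Noise}
The minimum-volume rule uses neither $\sigma_a$ nor $\sigma_z$. It also does not need the noise to be white or Gaussian.

\begin{corollary}
\label{cor:noise}
Suppose the rows of $Z$ are i.i.d.\ from a fixed distribution with mean zero and positive definite covariance $\Gamma$. Then Theorem \ref{th:1} holds for the same rule, with $c(W)$ computed from $\Sigma_{\Tc}=I+\sigma_a^2\Gamma^{-1/2}\Wr_{\Tc}^\intercal\Wr_{\Tc}\Gamma^{-1/2}$.
\end{corollary}
\begin{IEEEproof}
Replacing $Y$ by $Y\Gamma^{-1/2}$ multiplies all the volumes $v(\Uc)$ by one constant. It turns $W$ into $W\Gamma^{-1/2}$ and the noise covariance into $I$. In Appendix \ref{app:1} the noise distribution enters only in (\ref{eq:lln}), and only through its mean and covariance.
\end{IEEEproof}

For $l=1$ and known variance, the extension to non-Gaussian noise was pointed out in \cite{JKR}.

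\section{Relation to Existing Results}
\label{sec:relation}

\subsection{Relation to Earlier Proofs of the Threshold}
The sufficiency proof in \cite{JR} estimates the column norms of $W$, builds nets of the estimated radii, and thresholds a Frobenius residual. Its analysis uses the limits of the extreme eigenvalues of random matrices and a min--max optimization of a noncentral $\chi^2$ Chernoff bound. It then reaches a determinant through a singular value decomposition, Hadamard's inequality, and the Binet--Cauchy formula. None of these steps occurs here, because the statistic (\ref{eq:v}) is a determinant from the start.

The necessity proof in \cite{JR} uses Fano's inequality, the chain rule, the maximum entropy property of the Gaussian distribution, and the concavity of $\log\det$. We use none of these. We do keep two of its ingredients: revealing part of the support to the decoder and, for non-Gaussian $A$, computing the covariance of columns drawn without replacement. Centering the columns reduces that computation to one line.

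The frameworks of \cite{AAS} and \cite{SC} rest on error exponents and on information densities, respectively. They cover nonlinear models and growing $k$, which we do not. Their decoders are given a prior on the nonzero values, and the effect of averaging over that prior has to be bounded separately. The minimum-volume rule needs no prior and no such step.

\subsection{Relation to Channel Coding with Unknown Gains}
The closest antecedent of our rule is due to Lomnitz and Feder \cite{LF}. For a single-user multiple-antenna channel, they choose the codeword matrix $C$ that maximizes $\vol C\cdot\vol Y/\vol[C,Y]$, and they bound the tail of this statistic for an independent Gaussian codeword. Our rule has the product of the column lengths in place of $\vol C$, and it coincides with theirs when $k=1$. With this choice each wrong column contributes exactly one height in (\ref{eq:height}), so candidates that overlap the true support need no separate treatment.

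Yang, Durisi, Koch, and Polyanskiy \cite{YDKP} decode a single user by the angles between subspaces, which leads to products of independent beta variables. Kowshik and Polyanskiy \cite{KP} analyze a projection decoder for the single-antenna multiple access channel by separating the correct codewords from the wrong ones and using a beta law. Appendix \ref{app:1} belongs to this line of ideas.

The bound (\ref{eq:packing}) in Appendix \ref{app:2} is Shannon's sphere packing argument \cite{Shannon}, in the likelihood-ratio form familiar from Verd\'u and Han \cite{VH}. Scarlett and Cevher \cite{SC} used that form, with part of the support revealed, for their strong converse in the SMV case.

\section{Conclusion and Discussion}
\label{sec:conclusion}
Both halves of the Jin--Rao theorem follow from reading $\det\Sigma_{\Tc}$ geometrically. It measures how much a parallelepiped grows when the true columns indexed by $\Tc$ are deleted. It also measures how many noise balls fit in the ellipsoid of likely outputs when only those columns are unknown. As in \cite{JR}, the numbers $k$ and $l$ are fixed and the decoder examines all $\binom{m}{k}$ supports. Letting $k$ or $l$ grow would require a quantitative version of (\ref{eq:lln}), which we have not pursued.

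\appendices

\section{Proof of Theorem \ref{th:1}}
\label{app:1}
Choose $\rho$ with $\limsup(\log m)/n<\rho<c(W)$, and note that $n\to\infty$. We count ties as errors. By symmetry we may assume $S_i=i$ for all $i\in[k]$.

\textbf{Step 1: Deleting true columns.}
Let $\Tc\subseteq[k]$ and $\Kc=[k]\setminus\Tc$. The rows of $[\Av_1,\dots,\Av_k,Y]$ are i.i.d., with a distribution that does not depend on $m$. Apply the law of large numbers to the entries of the Gram matrix in (\ref{eq:v}), using $\|\Av_i\|_2^2/n\to1$ for $i\in[k]$, and take a Schur complement. This gives, in probability,
\begin{equation}
v(\Kc)^2\ \to\
\det\begin{bmatrix}I&\Wr_{\Kc}\\ \Wr_{\Kc}^\intercal&I+W^\intercal W\end{bmatrix}
=\det\big(I+W^\intercal W-\Wr_{\Kc}^\intercal\Wr_{\Kc}\big)=\det\Sigma_{\Tc}.
\label{eq:lln}
\end{equation}
The limit equals $1$ for $\Tc=\emptyset$ and exceeds $e^{2\rho|\Tc|}$ otherwise. Since $k$ is fixed, the event
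\[
\Gc\triangleq\big\{v([k])<e^{-\rho|\Tc|}\,v([k]\setminus\Tc)\ \text{ for all nonempty }\Tc\subseteq[k]\big\}
\]
has probability tending to one.

\textbf{Step 2: Inserting wrong columns.}
Put $r=k+l$ and $p=n-2r-2$, and let $m$ be large enough that $p>0$. We use the following lemma, which is proved after Step 3.

\begin{lemma}
\label{lem:height}
If $\uv$ is uniform on the unit sphere of $\mathbb{R}^n$ and $\Lc$ is a fixed subspace of dimension at most $2r$, then $\E[\dist(\uv,\Lc)^{-p}]\leq n^r$.
\end{lemma}

Fix $\Uc\subseteq[m]$ of size $k$ with $t\geq1$ elements outside $[k]$, and let $\Kc=\Uc\cap[k]$. Insert these $t$ elements into $\Kc$ one at a time. By (\ref{eq:height}),
\[
v(\Uc)=v(\Kc)\,h_1\cdots h_t ,
\]
where $h_i$ is the distance from the $i$th inserted unit vector to the span of $Y$ and the unit vectors already present. This span has dimension at most $r$. The inserted vector is uniform on the sphere, and it is independent of the collection formed by $Y$ and the vectors already present. That collection determines $h_1,\dots,h_{i-1}$. Lemma \ref{lem:height} therefore gives $\E[h_i^{-p}\mid h_1,\dots,h_{i-1}]\leq n^r$, and so $\E[(h_1\cdots h_t)^{-p}]\leq n^{rt}$.

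On $\Gc$, the inequality $v(\Uc)\leq v([k])$ forces $h_1\cdots h_t<e^{-\rho t}$. By Markov's inequality,
\begin{equation}
\P\big(\Gc\cap\{v(\Uc)\leq v([k])\}\big)\leq\P\{h_1\cdots h_t<e^{-\rho t}\}\leq\big(n^re^{-\rho p}\big)^t .
\end{equation}

\textbf{Step 3: The union bound.}
At most $(km)^t$ sets $\Uc$ have a given value of $t$. Hence
\begin{equation}
P_e\leq\P(\Gc^c)+\sum_{t=1}^k\big(km\,n^re^{-\rho p}\big)^t .
\end{equation}
Since $km\,n^re^{-\rho p}=\exp(\log m-\rho n+o(n))\to0$ by the choice of $\rho$, Theorem \ref{th:1} follows.

\begin{IEEEproof}[Proof of Lemma \ref{lem:height}]
Enlarging $\Lc$ can only decrease the distance, so assume $\dim\Lc=2r$. Write $\uv$ as a normalized standard Gaussian vector. Then $\dist(\uv,\Lc)^2=\xi/(\xi+\eta)$ with independent $\xi\sim\chi^2_{n-2r}$ and $\eta\sim\chi^2_{2r}$. This ratio has the $\mathrm{Beta}(\alpha,r)$ distribution with $\alpha=n/2-r=p/2+1$, whose density on $(0,1)$ is
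\[
\frac{\alpha(\alpha+1)\cdots(\alpha+r-1)}{(r-1)!}\,x^{p/2}(1-x)^{r-1}\leq n^rx^{p/2}.
\]
Multiply by $x^{-p/2}$ and integrate over $(0,1)$.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:2}}
\label{app:2}
Let $\Tc$ attain the minimum in $c=c(W)$. Write $t=|\Tc|$, $\Sigma=\Sigma_{\Tc}$, and $\gamma=\frac12(\log m-nc)$. By (\ref{eq:above}) we have $\gamma\geq\epsilon(\log m)/(c+2\epsilon)$, and therefore
\begin{equation}
\gamma\to\infty,\qquad \gamma\geq\epsilon n,\qquad (\det\Sigma)^{n/2}=e^{ntc}=m^te^{-2t\gamma}.
\label{eq:gamma}
\end{equation}
We do not assume that $n\to\infty$.

Let $\av\in\mathbb{R}^n$ be a function of $A$, to be chosen in Step 2, and let $B$ have the columns $\Av_{S_i}-\av$, $i\in\Tc$. Center and whiten the measurements by setting
\[
\mu\triangleq\sum_{i\notin\Tc}\Av_{S_i}\Wr_i+\sum_{i\in\Tc}\av\,\Wr_i,
\qquad
V\triangleq(Y-\mu)\Sigma^{-1/2}=(B\,\Wr_{\Tc}+Z)\Sigma^{-1/2}.
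\]

\textbf{Step 1: Packing.}
Let $\phi$ be the standard Gaussian density on $\mathbb{R}^{n\times l}$, and define
\[
\Hc\triangleq\{\|V\|_F^2-\|Z\|_F^2\leq2\gamma\}=\{\phi(Z)\leq e^{\gamma}\phi(V)\}.
\]
Condition on $A$ and $(S_i)_{i\notin\Tc}$, which fixes $\mu$. The tuple $(S_i)_{i\in\Tc}$ is then uniform over $t!\binom{m-k+t}{t}$ values, and each output $y$ is decoded correctly for at most $t!$ of them. Given the tuple, $Y$ has density $\phi(y-AX)$, and this is at most $e^\gamma\phi((y-\mu)\Sigma^{-1/2})$ at every $y$ for which $\Hc$ holds. Summing over the tuples and integrating over $y$, we obtain
\begin{equation}
\P(\{\text{correct recovery}\}\cap\Hc)
\leq\frac{e^{\gamma}}{\binom{m-k+t}{t}}\int\phi\big((y-\mu)\Sigma^{-1/2}\big)\,dy
=\frac{e^{\gamma}(\det\Sigma)^{n/2}}{\binom{m-k+t}{t}} .
\label{eq:packing}
\end{equation}
The right-hand side is not random, so the bound also holds without the conditioning. It is $O(e^{-\gamma})$ by (\ref{eq:gamma}). Thus $P_e\geq\P(\Hc)-o(1)$. Chebyshev's inequality gives
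\begin{equation}
\P\big\{\big|\|Z\|_F^2-nl\big|>\gamma\big\}\leq\frac{2nl}{\gamma^2}\leq\frac{2l}{\epsilon\gamma}\to0,
\label{eq:cheb}
\end{equation}
and consequently
\begin{equation}
P_e\geq1-\P\{\|V\|_F^2>nl+\gamma\}-o(1).
\label{eq:reduce}
\end{equation}

\textbf{Step 2: The size of $V$.}
If $A$ is Gaussian, take $\av=\mathbf{0}$. The rows of $B\,\Wr_{\Tc}+Z$ are i.i.d.\ $\mathcal{N}(\mathbf{0},\Sigma)$, so $V$ has the same distribution as $Z$. Then (\ref{eq:cheb}) and (\ref{eq:reduce}) give $P_e\to1$.

For general $A$, take $\av=\frac1m\sum_j\Av_j$. The diagonal entries of $\E[B^\intercal B]$ equal $\nu\triangleq\frac1m\E\sum_j\|\Av_j-\av\|_2^2\leq\frac1m\E\|A\|_F^2\leq n$. The off-diagonal entries equal $-\nu/(m-1)$, because the $m$ vectors $\Av_j-\av$ sum to zero. Hence
\[
\E[B^\intercal B]=\frac{\nu}{m-1}\big(mI-\mathbf{1}\mathbf{1}^\intercal\big)\preceq\frac{mn}{m-1}I .
\]
Since $Z$ has mean zero and is independent of $B$,
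\[
\E[V^\intercal V]=\Sigma^{-1/2}\big(\Wr_{\Tc}^\intercal\E[B^\intercal B]\,\Wr_{\Tc}+nI\big)\Sigma^{-1/2}\preceq\frac{mn}{m-1}I .
\]
Take the trace and apply Markov's inequality with $\gamma\geq\epsilon n$ to get
\[
\P\{\|V\|_F^2>nl+\gamma\}\leq\frac{m}{m-1}\cdot\frac{l}{l+\epsilon}.
\]
Together with (\ref{eq:reduce}), this gives (\ref{eq:weak}) and proves Theorem \ref{th:2}.

\end{document}
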